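# Witten's vacua at the orbifold singularities, for any gauge group

Claude

*Autonomous unpublished manuscript*

**Abstract.** In a small periodic volume, the vacua of supersymmetric Yang–Mills theory are counted by reducing the theory to the moduli space of flat connections. The reduction fails at the orbifold singularities, where all zero-momentum fields must be kept. For SU(2), van Baal found numerically that the zero-momentum Hamiltonian has a zero-energy state which becomes constant along the vacuum valley. We prove the existence of such states for every compact semisimple gauge group, without assuming spherical symmetry. Each Weyl invariant constant on the valley extends through the singularities to exactly one supersymmetric state, and there are no other zero-energy states of comparable growth. A simple group of rank $r$ thus has exactly $r+1$ such vacua, all bosonic. We also count the zero-energy solutions of arbitrary polynomial growth and prove a Hardy inequality for the Hamiltonian.

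## 1 Introduction

We return to the small-volume calculation of the Witten index for $N=1$ Yang–Mills theory on the three-torus [1]. At weak coupling the wave function is confined to the vacuum valley of flat connections. On the component containing $A=0$, the slow variables are the abelian zero-momentum gauge fields and their gluino partners. Their Hamiltonian is a Laplacian, so the vacua are constants. Gauge invariance leaves the Weyl invariant gluino states, of which there are $r+1$ for a simple group of rank $r$.

This reduction needs a gap in the transverse fluctuations, and the gap closes at the orbifold singularities. The question is whether the full zero-momentum Hamiltonian lets a constant wave function pass through them. It might instead exclude the constant, or bind additional states. In higher rank there is a further difficulty: the singularities intersect and extend to infinity along the valley.

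### 1.1 Earlier work

Van Baal [2] formulated this matching problem and studied it numerically for SU(2), in the spherically symmetric sector. In a ball of growing radius he found a groundstate energy approaching zero and a valley wave function approaching a constant. Calculations with a Fock space cutoff support this picture [3]. The state is not normalizable, and it sits at the edge of the continuous spectrum [4].

The analytic results on these states concern the region far from the singularities. For SU(2) there are two formal solutions at infinity which are constant along the valley [5]. Hasler and Hoppe [6] obtained the free leading supercharge for SU($N$). Smilga [7] computed the first correction for all groups and found that it blows up at the singularities; see also his review [8]. We know of no proof that a formal solution continues to a global one, even for SU(2).

More is known about normalizable states. None are expected with four supercharges [9], and any that exist are rotation singlets [10]. With sixteen supercharges, a recent preprint [11] proves that SU($N$) has exactly one. For SU(2) its tail is controlled by weighted estimates in [12].

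We use several of these ideas. The cancellation in Lemma 2 is, for SU($N$), that of [6]. The singlet argument is from [10], and the use of a mass deformation goes back to [13]. The slice decomposition with a one-dimensional transverse kernel, the induction over unbroken subgroups and the comparison with a massive index have close counterparts in [11]. What we add is a comparison with the free supercharge that holds across all singularities, with an error smaller by a power of the field. This gives access to states that do not decay.

### 1.2 The results

Let $G$ be a compact connected group. Its Lie algebra $\mathfrak g$ is semisimple, of dimension $n$ and rank $r$, and carries an invariant inner product. We fix a Cartan subalgebra $\mathfrak t$, with Weyl group $\mathcal W$ and $n_+=(n-r)/2$ positive roots, and put $d=3r$. For $\mathfrak v\subset\mathfrak g$, let $\mathcal F_{\mathfrak v}=\bigwedge(\mathfrak v_{\mathbb C}\otimes\mathbb C^2)$ be the gluino Fock space, graded by the fermion number $F$.

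A *state* is a function $\Psi:\mathfrak g^3\to\mathcal F_{\mathfrak g}$ with $\Psi(uc)=u\Psi(c)$ for $u\in G$. It need not be normalizable. The Hamiltonian is

$$H=-\Delta+|B|^2+Y,\qquad B_i=\tfrac12\varepsilon_{ijk}[c_j,c_k],\qquad Y=-2i\sum_j\bar\lambda\,(\mathrm{ad}\,c_j\otimes\sigma_j)\,\lambda .\tag{1}$$

For SU(2) this is twice the Hamiltonian of [2], up to $c\to-c$.

A *valley wave function* is a Weyl invariant function $f:\mathfrak t^3\to\mathcal F_{\mathfrak t}$. Its adiabatic lift $\mathcal If$ is $f$ times the transverse groundstate, cut off near the singularities. The precise definition is in Section 3.2.

**Theorem 1.** *There is a $\kappa>0$ for which the following holds.*

*(a) For each $v\in\mathcal F_{\mathfrak t}^{\mathcal W}$ there is a state $\Psi_v$, annihilated by $H$ and by all four supercharges, with*

$$\int_{|c|<R}|\Psi_v-\mathcal Iv|^2=O(R^{3r-\kappa}).\tag{2}$$

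*For $v\ne0$, $\int_{|c|<R}|\Psi_v|^2$ is asymptotic to $|v|^2$ times the volume of the ball of radius $R$ in $\mathfrak t^3$.*

*(b) Every state with $H\Psi=0$ and $\int_{|c|<R}|\Psi|^2=o(R^{3r+2})$ equals $\Psi_v$ for exactly one $v$.*

*(c) For simple $\mathfrak g$ these states form a space of dimension $r+1$. It has a basis of rotation singlets with $F=n-r,\ n-r+2,\ \dots,\ n+r$.*

For SU(2), the state with $F=2$ is the one sought in [2], and the one with $F=4$ is its particle-hole partner.

To state the second result, let $\nu(c)$ be the $(r+1)$-th smallest singular value of the map $\xi\mapsto([\xi,c_j])_j$ on $\mathfrak g$. This function is gauge invariant and Lipschitz. On the valley it is the smallest transverse frequency. With $\langle c\rangle=(1+|c|^2)^{1/2}$, let $L_\beta$ be the space of states with finite norm

$$\|\Psi\|_\beta=\|\langle c\rangle^{-\beta-d/2}\Psi\|_{L^2}.$$

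We use the same notation on $\mathfrak t^3$, where a polynomial lies in $L_\beta$ exactly when its degree is below $\beta$.

**Theorem 2.** *(a) Smooth compactly supported states satisfy*

$$\int\frac{|\Psi|^2}{(1+\nu)^2}\le C\,\langle\Psi,H\Psi\rangle.\tag{3}$$

*(b) For non-integer $\beta>0$, the solutions of $H\Psi=0$ in $L_\beta$ form a space of the same dimension as the harmonic polynomial valley wave functions of degree below $\beta$.*

The valley wave function $\sum_a x_1^a\bar\lambda_1^a|0\rangle$ is harmonic and linear. Hence the exponent $3r+2$ in Theorem 1(b) cannot be raised.

Section 2 contains the local analysis of the supercharge. Section 3 proves both theorems by induction on the rank, with (3) as the induction hypothesis.

## 2 The Hamiltonian

### 2.1 Supercharges

Write $\bar\lambda(\cdot)$ for the operator that creates a vector of $\mathfrak g_{\mathbb C}\otimes\mathbb C^2$, and $\lambda(\cdot)$ for its adjoint. Fix a unit spinor $s$. For $e\in\mathfrak g^3$ put

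$$\hat e=\sum_je_j\otimes\sigma_js,\qquad\gamma(e)=\bar\lambda(\hat e)-\lambda(\hat e),\qquad\tilde\gamma(e)=\bar\lambda(\hat e)+\lambda(\hat e).$$

Then $\tilde\gamma(e)^2=-\gamma(e)^2=|e|^2$. For a real function $V$ and an orthonormal basis $e_I$ of $\mathfrak g^3$, define

$$Q[V]=\sum_I\bar\lambda(\hat e_I)(\partial_I+\partial_IV),\qquad D[V]=Q[V]+Q[V]^\dagger=\sum_I\gamma(e_I)\partial_I+\tilde\gamma(\nabla V).$$

The supercharges are $Q[W]$ and $Q[W]^\dagger$ for two independent spinors, where $W=\langle c_1,[c_2,c_3]\rangle$ and $\nabla W=B$. We write $D=D[W]$, and take $s=(1,0)$ unless stated otherwise. The free supercharge on $\mathfrak t^3$ is denoted by $D^{\mathfrak t}$. It satisfies $(D^{\mathfrak t})^2=-\Delta$.

From $Q[V]^2=0$ and the anticommutation relations one finds

$$D[V]^2=-\Delta+|\nabla V|^2-\Delta V+2\sum_{I,J}\partial_I\partial_JV\,\bar\lambda(\hat e_I)\lambda(\hat e_J)+2i(\partial_1V\cdot\partial_2-\partial_2V\cdot\partial_1).\tag{4}$$

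Here $\partial_j$ is the gradient with respect to $c_j$. Let $\rho$ be the action of $\mathfrak g$ on the Fock space, so that states obey $\partial_{[\xi,c]}\Psi=\rho(\xi)\Psi$. For $V=W$, the last term of (4) acts on states as $-2i\rho(c_3)$. Since $\varepsilon_{jkl}\sigma_jss^\dagger\sigma_k=i\sigma_l-i\delta_{l3}$, the Hessian term equals $Y+2i\rho(c_3)$. Thus $D^2=H$ on states, and by rotation this holds for every $s$. In particular, for a real invariant cutoff function $\phi$,

$$H\Psi=0\quad\Longrightarrow\quad\|D(\phi\Psi)\|=\big\||\nabla\phi|\,\Psi\big\|\quad\text{for every }s.\tag{5}$$

We also need a mass term, $h=\frac p2|c_3|^2+\frac q2(|c_1|^2+|c_2|^2)$. Let $F_1,F_2$ count the two spin components, and let $J_3$ be the total angular momentum about the third axis. The operator $K=J_3-F/2$ commutes with $D[W+h]$, and (4) gives, on states,

$$D[W+h]^2=H+|\nabla h|^2+(p+2q)(2W-n)+2pF_1+2qF_2-2qK.\tag{6}$$

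### 2.2 Transverse oscillators

A dilation by $R$ turns $D$ into $R^{-1}D_g$, where $D_g=D[gW]$ and $g=R^3$. Large fields can therefore be studied at large $g$ on the fixed *shell* $1/4\le|c|\le4$. For states supported there we put $[\Psi]=\|\Psi\|+\|D_g\Psi\|$. Since $D_g^2=-\Delta+g^2|B|^2+gY$,

$$\|\nabla\Psi\|+g\big\||B|\Psi\big\|\le C\big(\|D_g\Psi\|+g^{1/2}\|\Psi\|\big).\tag{7}$$

Every commuting triple is conjugate to some $x\in\mathfrak t^3$. We regard the roots as vectors in $\mathfrak t$, and choose unit root vectors with $[\xi,E_\alpha]=i\langle\alpha,\xi\rangle E_\alpha$ for $\xi\in\mathfrak t$ and $E_{-\alpha}=\bar E_\alpha$. With $m_\alpha=(\langle\alpha,x_j\rangle)_j\in\mathbb R^3$, we have $\nu(x)=\min_\alpha|m_\alpha|$.

We use two kinds of base region $\mathcal U\subset\mathfrak l^3$.

* **Type I.** Here $\mathfrak l$ is the Lie algebra of the stabilizer $L$ of a point $x\ne0$ of $\mathfrak t^3$, and $\mathcal U$ is a small ball around $x$. The group $L$ is connected.
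* **Type II.** Here $\mathfrak l=\mathfrak t$, $L$ is the normalizer of the maximal torus, and $\mathcal U=\{1/8<|x|<8,\ \nu(x)>\epsilon\}$. We write $C_\epsilon$ for any constant bounded by a fixed power of $1/\epsilon$, and assume $g\ge C_\epsilon$.

Let $\mathfrak m=\mathfrak l^\perp$. For $y\in\mathcal U$, the map $\xi\mapsto[\xi,y]$ from $\mathfrak m$ to $\mathfrak m^3$ is injective. Call its image $\mathcal O_y$ and its volume factor $\omega(y)$. Let $N_y$ be the orthogonal complement of $\mathcal O_y$ in $\mathfrak m^3$, and $\pi$ the projection onto $N_y$.

The *slice* consists of the points $y+w$ with $y\in\mathcal U$, $w\in N_y$ and $|w|<\delta$. For small $\delta$, its gauge transforms fill an open *tube*, with residual gauge group $L$. The measure on the tube is a constant times $\omega(y)(1+O(|w|))\,dy\,dw$.

For type II one has $\omega=\prod_{\alpha>0}|m_\alpha|^2$. All coefficients below are then built rationally from $x$ and the $|m_\alpha|$, so they are bounded by $C_\epsilon$. We may take $\delta\le\epsilon$ with $1/\delta\le C_\epsilon$, because the largest admissible radius is a positive semialgebraic function of $\epsilon$ [14].

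Let $\psi$ be the restriction of a state $\Psi$ to the slice. Let $e$ run over an orthonormal basis of $\mathfrak l^3$, and $t=[\xi_t,y]$ over one of $\mathcal O_y$. Denote by $\nabla_e$ the metric connection on the bundle $N$. The chain rule and gauge invariance give

$$\partial_e\Psi=\nabla_e\psi-\partial_{(\partial_e\pi)w}\Psi,\qquad\partial_t\Psi=\rho(\xi_t)\Psi-\partial_{[\xi_t,w]}\Psi,\tag{8}$$

where $(\partial_e\pi)w\in\mathcal O_y$. Moreover $B(y+w)=B(y)+A_yw+B(w)$, with $(A_yw)_i=\varepsilon_{ijk}[y_j,w_k]\in\mathfrak m^3$. Therefore

$$D_g\Psi=(D_\parallel+D_\perp)\psi+\mathcal R\Psi,\tag{9}$$

with

$$D_\parallel=\sum_e\gamma(e)\nabla_e+g\tilde\gamma(B(y)),\qquad D_\perp=\gamma(\partial_w)+g\tilde\gamma(A_yw),$$

$$\mathcal R\Psi=\sum_t\gamma(t)\big(\rho(\xi_t)-\partial_{[\xi_t,w]}\big)\Psi-\sum_e\gamma(e)\,\partial_{(\partial_e\pi)w}\Psi+g\tilde\gamma(B(w))\Psi .$$

Here $\gamma(\partial_w)$ is the sum of $\gamma(e')\partial_{e'}$ over an orthonormal basis of $N_y$.

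Let $Z$ be the connected centre of the identity component of $L$. It fixes $y$ and acts trivially on $\mathcal F_{\mathfrak l}$. So we need $D_\perp$ only on the $Z$-invariant part of $L^2(N_y;\mathcal F_{\mathfrak m})$.

Take first $y=x$. Then $N_x$ consists of the components $w_\alpha\perp m_\alpha$, four real variables for each positive root of $\mathfrak m$, and $|A_xw_\alpha|=|m_\alpha||w_\alpha|$. Apply (4) with $V=\frac g2\langle w,A_xw\rangle$ to functions that are constant along $\mathcal O_x$. The first-order term is $-2ig\,\partial_{[x_3,w]}$, and it cancels by $Z$-invariance just as before. What remains is

$$D_\perp^2=-\Delta_w+g^2\sum_{\alpha>0}|m_\alpha|^2|w_\alpha|^2+2g\sum_{\alpha}\bar\lambda^\alpha(m_\alpha\cdot\sigma)\lambda^\alpha ,$$

with sums over the roots of $\mathfrak m$. The bosonic and fermionic zero-point energies cancel. The gap is $2g\min|m_\alpha|$, and the unique zero mode is

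$$\chi_x=\prod_{\alpha>0}\frac{g|m_\alpha|}{\pi}\,e^{-g|m_\alpha||w_\alpha|^2/2}\;\bar\lambda(E_\alpha\otimes s_-)\,\bar\lambda(E_{-\alpha}\otimes s_+)\,|0\rangle .\tag{10}$$

Here $s_\pm$ are the unit eigenvectors of $m_\alpha\cdot\sigma$ with eigenvalues $\pm|m_\alpha|$, normalized by $\det(s_+,s_-)=1$. Each factor is unchanged under $\alpha\to-\alpha$, which sends $(s_+,s_-)$ to $(s_-,-s_+)$. Hence $\chi$ is covariant under the normalizer of the torus and under rotations, with no extra sign or phase. It is also $Z$-invariant. This settles type II.

For type I, scale out $g$ by $w\to g^{-1/2}w$, and identify $N_y$ with $N_x$ by the orthogonal part of the projection. The difference $D_\perp(y)-D_\perp(x)$ is linear in $w$ and $\partial_w$, with coefficients of order $|y-x|$. It is thus a small relatively bounded perturbation, also in any fixed Sobolev norm of the oscillator. For small $\mathcal U$ exactly one eigenvalue lies near zero. It equals zero, because $D_\perp$ anticommutes with $(-1)^F$.

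We take $\chi_y$ to be the normalized projection of $\chi_x$ onto this zero mode. It is even, smooth in $y$, and has $\||w|\chi_y\|\le Cg^{-1/2}$. It is also $L$-covariant, since $\chi_x$ spans a one-dimensional representation of $L$ that is trivial on the maximal torus.

For both types let $P$ be the projection onto $\chi_y$. Then

$$g^{1/2}\|\psi_1\|+\|\partial_w\psi_1\|+g\||w|\psi_1\|\le C\|D_\perp\psi_1\|\qquad\text{if }P\psi_1=0.\tag{11}$$

### 2.3 Reduction to the slow variables

Norms on the slice refer to the measure $dy\,dw$. We write $D_g^{\mathfrak l}$ for the supercharge with gauge algebra $\mathfrak l$.

**Lemma 1.** *Let $\Psi$ be supported in the shell and in a tube, and write $P\psi=\chi f$. Then $f$ is $L$-invariant, and for large $g$*

$$\|\psi-\chi f\|\le Cg^{-1/2}[\Psi],\qquad\|D_g^{\mathfrak l}f\|\le C[\Psi].$$

*For type II the constant is $C_\epsilon$.*

*Proof.* For small $\delta$ we have $|B|\ge|w|/C$ in the tube. So (7) gives $\||w|\Psi\|\le Cg^{-1/2}[\Psi]$. Applying (7) again, now to the state $|w|\Psi$, gives

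$$\||w|\nabla\Psi\|+g\||w|^2\Psi\|\le C[\Psi].$$

Hence $\|\mathcal R\Psi\|\le C[\Psi]$, and by (9) the same bound holds for $(D_\parallel+D_\perp)\psi$.

The projection $P$ commutes with $D_\perp$ and with the gluino operators of $\mathfrak l$. Thus $[D_\parallel,P]=\sum_e\gamma(e)[\nabla_e,P]$, which is bounded uniformly in $g$. With $\psi_1=(1-P)\psi$, it follows that

$$\|D_\parallel(\chi f)\|+\|(D_\parallel+D_\perp)\psi_1\|\le C[\Psi].$$

The first term controls $D_g^{\mathfrak l}f$, because $\nabla_e\chi$ is bounded.

For the second, note that $\{D_\parallel,D_\perp\}=\sum_e\gamma(e)[\nabla_e,D_\perp]$ is linear in $\partial_w$ and $gw$, with bounded coefficients. By (11), its expectation value in $\psi_1$ is at most $Cg^{-1/2}\|D_\perp\psi_1\|^2$ in absolute value. Therefore

$$\|(D_\parallel+D_\perp)\psi_1\|^2\ge\tfrac12\|D_\perp\psi_1\|^2\ge g\|\psi_1\|^2/C.\qquad\square$$

Away from the singularities we need the terms of order one as well. Let $\zeta$ be a smooth step function, equal to $0$ on $[0,1]$ and to $1$ on $[2,\infty)$, and put $\vartheta=1-\zeta$. For a valley wave function $f$ supported in a region of type II, define a state $\Psi[f]$ by its value on the slice,

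$$\psi=C_G\,\vartheta(g^{1/3}|w|)\,\omega^{-1/2}\chi f .\tag{12}$$

The constant $C_G$ cancels the constant in the measure, so that $\|\Psi[f]\|=(1+O(C_\epsilon g^{-1/3}))\|f\|$.

**Lemma 2.** *There is an operator $\Xi(x):\mathcal F_{\mathfrak t}\to L^2(N_x;\mathcal F_{\mathfrak g})$, with $\|\Xi\|\le C_\epsilon$ and $P\,\Xi=0$, such that on the slice*

$$D_g\Psi[f]-\Psi[D^{\mathfrak t}f]=C_G\,\omega^{-1/2}\,\Xi f+O(C_\epsilon g^{-1/3})\|f\|_{H^1}$$

*in the $L^2$ norm.*

*Proof.* The cutoff $\vartheta$ causes errors that are exponentially small in $\epsilon g^{1/3}$. On its support $|w|\le2g^{-1/3}$. We can therefore solve (8) for the derivatives of $\Psi[f]$ along $\mathfrak t^3$ and $\mathcal O_x$. They are bounded by $C_\epsilon(|\psi|+\sum_e|\nabla_e\psi|+|w||\partial_w\psi|)$, whose norm is at most $C_\epsilon\|f\|_{H^1}$. In $\mathcal R$ these derivatives come with a factor $w$, so they contribute only to the error. Since $D_\perp\chi=0$, the remaining terms of (9) give

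$$\Xi=\Big(\sum_e\gamma(e)\nabla_e-\tfrac12\gamma(\nabla\log\omega)+\sum_t\gamma(t)\big(\rho(\xi_t)-\partial_{\pi[\xi_t,w]}\big)+g\tilde\gamma(B(w))\Big)\chi .\tag{13}$$

Its norm is independent of $g$ and at most $C_\epsilon$. The Appendix shows that $P\,\Xi=0$. $\square$

## 3 Vacuum valley and behaviour at infinity

We now assume (3) for all semisimple algebras of rank below $r$. For $r=1$ this assumption is empty.

### 3.1 No concentration at the singularities

**Lemma 3.** *For $g\ge1$, states supported in the shell satisfy*

$$\|(g^{-1/3}+\nu)^{-1}\Psi\|\le C[\Psi].\tag{14}$$

*Proof.* For bounded $g$ there is nothing to prove. Cover the part of the valley in the shell by finitely many tubes of type I, and use an invariant partition of unity. Away from the valley, (7) gives $\|\Psi\|\le Cg^{-1/2}[\Psi]$, which suffices. In a tube with $\mathfrak l=\mathfrak t$, the function $\nu$ is bounded below.

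Otherwise $\mathfrak l=\mathfrak z\oplus\mathfrak l'$, with $\mathfrak z$ the centre and $\mathfrak l'$ semisimple of rank below $r$. For small $\mathcal U$, $\nu(y)$ equals the corresponding function for $\mathfrak l'$, because the singular values belonging to $\mathfrak m$ stay away from zero. Also $\|D_g^{\mathfrak l}f\|\ge\|D_g^{\mathfrak l'}f\|$. The dilated form of (3) for $\mathfrak l'$ and Lemma 1 then give

$$\|(g^{-1/3}+\nu(y))^{-1}f\|\le C[\Psi].$$

Since $\nu$ is Lipschitz,

$$(g^{-1/3}+\nu(y+w))^{-1}\le(g^{-1/3}+\nu(y))^{-1}(1+Cg^{1/3}|w|).$$

The last factor has bounded norm on $\chi$. This proves (14) for the part $\chi f$. The part $\psi-\chi f$ contributes at most $Cg^{1/3-1/2}[\Psi]$. $\square$

### 3.2 Comparison with the free supercharge

In the original variables, where $g=1$, we define the adiabatic lift by (12):

$$\mathcal If=\Psi[\theta f],\qquad\theta(x)=\zeta(|x|/R_0)\prod_{\alpha>0}\zeta\big(|m_\alpha|/|x|^{1-\eta}\big).$$

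A small $\eta>0$ and a large $R_0$ are fixed below. The lift commutes with rotations and raises $F$ by $2n_+$. Put

$$[\Psi]_\beta=\|\Psi\|_\beta+\|D\Psi\|_{\beta-1},\qquad[f]_\beta=\|f\|_\beta+\|\nabla f\|_{\beta-1},\qquad\beta^*=1-d-\beta .$$

The dual of $L_{\beta-1}$ is $L_{\beta^*}$.

**Lemma 4.** *There is a $\kappa\in(0,1)$ such that, for every real $\beta$, the maps $\mathcal I$ and $\mathcal I^\dagger$ are bounded on $L_\beta$ and*

$$\|\Psi-\mathcal I\mathcal I^\dagger\Psi\|_{\beta-\kappa}\le C[\Psi]_\beta,\tag{15}$$

$$|\langle D\Psi,\mathcal If\rangle-\langle\Psi,\mathcal ID^{\mathfrak t}f\rangle|\le C[\Psi]_\beta\,[f]_{\beta^*+\kappa}.\tag{16}$$

*In (16), either one of $\Psi,f$ has compact support, or all of $\Psi,D\Psi,f,\nabla f$ are square integrable.*

*Proof.* Cut $\Psi$ and $f$ into pieces supported in a geometric sequence of thin shells. Only neighbouring pieces interact, and the estimates are trivial in a bounded region. It therefore suffices to work at a large radius $R$.

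After dilation put $\epsilon=R^{-\eta}/32$. Then $\theta$ is supported where $\nu\ge4\epsilon$, it equals $1$ where $\nu\ge C\epsilon$, and $|\nabla\theta|\le C\sum_\alpha|m_\alpha|^{-1}$. Choose $\eta$ so small, and $R_0$ so large, that each of the finitely many quantities $C_\epsilon g^{-1/3}=C_\epsilon/R$ is at most $\epsilon$. We will show that

$$\|\Psi-\mathcal I\mathcal I^\dagger\Psi\|\le C\epsilon[\Psi],\qquad|\langle D_g\Psi,\mathcal If\rangle-\langle\Psi,\mathcal ID^{\mathfrak t}f\rangle|\le C\epsilon[\Psi]\,\|f\|_{H^1}.\tag{17}$$

Summing (17) over the shells gives the lemma with $\kappa=\eta$.

By (14), the norm of $\Psi$ on the set $\{\nu\le C\epsilon\}$ is at most $C'\epsilon[\Psi]$. In the tube of type II introduce

$$\Theta=\vartheta(3|w|/\delta)\prod_{\alpha>0}\zeta(|m_\alpha|/2\epsilon).$$

This cutoff equals $1$ on the support of every lifted state. At a point of the shell where $\Theta\ne1$, either $\nu\le C\epsilon$ or the distance to the valley is at least $\delta/3$. To see this, consider the nearest point of the valley. In the second case $|B|\ge1/C_\epsilon$ by the Łojasiewicz inequality [14], and (7) applies. Together with Lemma 1, applied to $\Theta\Psi$, this gives

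$$\|(1-\Theta)\Psi\|\le C\epsilon[\Psi],\qquad\|(1-P)\Theta\psi\|\le C_\epsilon g^{-1/2}[\Psi].\tag{18}$$

On the slice, $\mathcal I\mathcal I^\dagger=\theta^2P+O(C_\epsilon g^{-1/3})$. The function $1-\theta^2$ is supported where $\nu\le C\epsilon$. The first estimate in (17) follows.

For the second, Lemma 2 writes $D_g\mathcal If-\mathcal ID^{\mathfrak t}f$ as a sum of three terms.

* The term $\Psi[\gamma(\nabla\theta)f]$ has norm at most $C\|\nabla f\|$, by Hardy's inequality in each three-vector $m_\alpha$. It is supported where $\nu\le C\epsilon$, and there $\Psi$ is small.
* The term containing $\Xi$ pairs only with $(1-P)\Theta\psi$, up to an error $O(C_\epsilon g^{-1/3})$ from the measure. It is controlled by (18).
* The remainder is $O(C_\epsilon g^{-1/3})\|f\|_{H^1}$.

Each has the required size when paired with $\Psi$. $\square$

For the free operator we use the following result of Lockhart and McOwen [15]. Call $\beta$ *regular* if neither $\beta$ nor $\beta^*$ is a non-negative integer. For regular $\beta$, the operator $D^{\mathfrak t}$ is Fredholm from the space $\{[f]_\beta<\infty\}$ to $L_{\beta-1}$. Its kernel and cokernel consist of polynomials, so it is injective for $\beta<0$ and surjective for $\beta>1-d$. Averaging gives the same for Weyl invariant functions. Lemma 4 transfers this theory to $D$ in two steps.

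*Improving the growth.* Suppose that $D\Psi=0$ and $\Psi\in L_\beta$, with $\beta-\kappa>1-d$ regular. By (16) and the free injectivity, compactly supported $f$ satisfy

$$|\langle\mathcal I^\dagger\Psi,D^{\mathfrak t}f\rangle|\le C[f]_{\beta^*+\kappa}\le C\|D^{\mathfrak t}f\|_{\beta^*+\kappa-1}.$$

By duality there is an $f'\in L_{\beta-\kappa}$ such that $p=\mathcal I^\dagger\Psi-f'$ solves $D^{\mathfrak t}p=0$. Being tempered and harmonic, $p$ is a polynomial. With (15) we obtain

$$\Psi-\mathcal Ip\in L_{\beta-\kappa},\qquad D^{\mathfrak t}p=0,\qquad\deg p<\beta .\tag{19}$$

If $\beta<0$, then $p=0$. We may decrease $\kappa$ and repeat the step, so $\Psi\in L_{\beta'}$ for every $\beta'>1-d$. Since $d\ge3$, this includes $\beta'=-d/2$. Thus *a solution in $L_\beta$ with $\beta<0$ is normalizable.*

*An a priori estimate.* Let $\beta<0$ be regular and let $\Psi$ have compact support. For $\varphi$ in the dual of $L_\beta$, solve $D^{\mathfrak t}f=\varphi$ with $[f]_{\beta^*}\le C\|\varphi\|_{\beta^*-1}$. Then (16) gives

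$$|\langle\mathcal I^\dagger\Psi,\varphi\rangle|\le C\big(\|D\Psi\|_{\beta-1}+[\Psi]_{\beta+\kappa}\big)\|\varphi\|_{\beta^*-1}.$$

Together with (15), this yields

$$[\Psi]_\beta\le C\big(\|D\Psi\|_{\beta-1}+\|\Psi\|_{\beta+\kappa}\big).$$

Since $D$ is elliptic, a sequence bounded in $[\,\cdot\,]_\beta$ has a subsequence converging in $L_{\beta+\kappa}$. If $[\Psi_i]_\beta=1$ and $\|D\Psi_i\|_{\beta-1}\to0$, the limit is therefore a nonzero solution in $L_\beta$, and hence normalizable. We conclude that

$$[\Psi]_\beta\le C\|D\Psi\|_{\beta-1}\qquad(\beta<0\text{ regular})\tag{20}$$

holds for all states of a given fermion parity, provided no normalizable zero mode has that parity. Cutoffs extend (20) to all such states with $[\Psi]_\beta<\infty$.

### 3.3 Removing the normalizable obstruction

To use (20) we need the following auxiliary fact, which agrees with the expectation from [9].

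**Lemma 5.** *There is no nonzero normalizable state with $H\Psi=0$.*

*Proof.* We first show, following [10], that any such state is even. We may take it to be an eigenvector of $J_3$ and $F$. Put $\phi_R=\vartheta(|c|/R)$. By (5), $\|D\phi_R\Psi\|=o(1/R)$ for every $s$.

The term linear in $p=q$ in (6) reads

$$\{D,\tilde\gamma(c)\}=6W-3n+3F-2J_3 .$$

For $s=(0,1)$ the sign of $J_3$ is reversed. The expectation values of both anticommutators in $\phi_R\Psi$ tend to zero. So $J_3=0$, and $F$ is even.

Consequently (20) holds for odd states. At $\beta=1-d/2$ it says

$$[\Phi]_{1-d/2}\le C\|D\Phi\|\qquad(\Phi\text{ odd}).\tag{21}$$

Now suppose that $\Psi\ne0$. On the filled Fock state $Y$ vanishes, and $-\Delta+|B|^2$ has no normalizable zero mode. Hence $F<2n$, and $\Psi$ lies in a sector $K=k$ with $k=-F/2>-n$. We stay in this sector.

Choose $p=2\mu$ and $q=-\mu$ in (6), so that the cubic term drops out. The deformed supercharge is $M_\mu=D+\mu S$, with $S=\tilde\gamma(-c_1,-c_2,2c_3)$, and

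$$M_\mu^2=H+\mu^2\varrho^2+\mu(4F_1-2F_2+2k),\qquad\varrho^2=|c_1|^2+|c_2|^2+4|c_3|^2 .\tag{22}$$

*The index vanishes.* The operator $M_\mu$ is essentially self-adjoint on smooth compactly supported states [16]. Since $|Y|\le C\varrho$, its graph norm is equivalent to $\|\nabla\Psi\|+\||B|\Psi\|+\|\langle c\rangle\Psi\|$ for each $\mu>0$. So it has a fixed domain and compact resolvent, and the index of its even-to-odd part does not depend on $\mu$. For $0<\tau<1$, the oscillator bound $-\Delta+(1-\tau)\mu^2\varrho^2\ge4n\mu\sqrt{1-\tau}$ gives

$$M_\mu^2\ge\mu\big(4n\sqrt{1-\tau}-2n+2k\big)-\frac{C}{\tau\mu^2}.$$

As $k>-n$, this is positive for small $\tau$ and large $\mu$. The index is zero.

*An odd partner.* Let $\mu\to0$ and $R=\mu^{-1/2}$. Then $\|M_\mu\phi_R\Psi\|=o(\mu^{1/2})$, so $M_\mu^2$ has an eigenvalue $o(\mu)$ on even states. Nonzero eigenvalues are paired, and the index vanishes. Hence there is an odd $\Phi$ with $\|\Phi\|=1$ and $\|M_\mu\Phi\|=o(\mu^{1/2})$. By (22) and (21),

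$$[\Phi]_{1-d/2}\le C\mu^{1/2},\qquad\|\langle c\rangle\Phi\|\le C\mu^{-1/2}.$$

Put $\varphi=\mathcal I^\dagger\Phi$. By (15) and the boundedness of the lift,

$$\|\langle c\rangle^{\kappa-1}(\Phi-\mathcal I\varphi)\|\le C\mu^{1/2},\qquad\|\langle c\rangle(\Phi-\mathcal I\varphi)\|\le C\mu^{-1/2}.$$

Hölder's inequality then gives $\|\Phi-\mathcal I\varphi\|\le C\mu^{\kappa/(4-2\kappa)}$. In particular $\langle\Phi,\mathcal I\varphi\rangle\to1$.

*The valley has no such state.* The function $\varphi$ has $K=k+n_+>-r-n_+$. The free operator $M^{\mathfrak t}_\mu=D^{\mathfrak t}+\mu S^{\mathfrak t}$ is a sum of oscillators. With $z=x_1+ix_2$, its kernel is spanned by

$$\Pi(\bar z)\,e^{-\mu(|x_3|^2+|z|^2/2)}\,\bar\lambda_2^1\cdots\bar\lambda_2^r|0\rangle,\qquad K=-r-\deg\Pi,$$

with $\Pi$ a homogeneous polynomial. Weyl invariance forces $\Pi$ to be odd under every reflection, so $\deg\Pi\ge n_+$. The sector of $\varphi$ therefore contains no zero mode. Its spectrum is discrete, and by scaling

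$$\mu^{1/2}\|f\|+\|\nabla f\|\le C\|M_\mu^{\mathfrak t}f\|$$

in this sector. Solve $M^{\mathfrak t}_\mu f=\varphi$, and apply the last estimate to $f$ and to $\langle x\rangle f$. With Hardy's inequality on $\mathfrak t^3$, this gives $[f]_{1-d/2}\le C$ and $[f]_{-d/2}\le C\mu^{-1/2}$. By interpolation, $[f]_{\kappa-d/2}\le C\mu^{(\kappa-1)/2}$.

The operator $S\mathcal I-\mathcal IS^{\mathfrak t}$ is bounded, because $|w|\le2$ on lifted states. So (16) gives

$$\langle\Phi,\mathcal I\varphi\rangle=\langle\Phi,\mathcal IM_\mu^{\mathfrak t}f\rangle=\langle M_\mu\Phi,\mathcal If\rangle+O(\mu^{\kappa/2})+O(\mu^{1/2})\longrightarrow0 .$$

This contradicts $\langle\Phi,\mathcal I\varphi\rangle\to1$. $\square$

The estimate (20) now holds for all states. Undoing the dilation in (14) and summing over shells gives

$$\|(1+\nu)^{-1}\Psi\|\le C[\Psi]_{1-d/2}\le C\|D\Psi\| .$$

This is (3) for rank $r$. The induction is complete, and Theorem 2(a) is proved.

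### 3.4 The groundstate wave functions

*Existence.* Let $p\ne0$ be a homogeneous polynomial valley wave function of degree $k$ with $D^{\mathfrak t}p=0$. Put $\beta=k-\kappa/2$, so that $\beta^*$ is negative and regular. By (16) and (20), compactly supported states $\Phi$ satisfy

$$|\langle D\Phi,\mathcal Ip\rangle|\le C[\Phi]_{\beta^*}[p]_{\beta+\kappa}\le C\|D\Phi\|_{\beta^*-1}.$$

By duality there is a $\Psi'\in L_\beta$ with $\langle D\Phi,\mathcal Ip-\Psi'\rangle=0$ for all $\Phi$. Then $\Psi=\mathcal Ip-\Psi'$ solves $D\Psi=0$, and it is smooth by ellipticity. Moreover

$$\int_{|c|<R}|\Psi-\mathcal Ip|^2=O(R^{d+2k-\kappa}),\qquad\int_{|c|<R}|\Psi|^2\sim\int_{|x|<R}|p|^2 .\tag{23}$$

The second relation holds because $\theta=1$ outside a set of vanishing relative volume.

*Every solution has a leading term.* Let $\Psi\ne0$ solve $D\Psi=0$ and lie in some $L_\beta$. Let $k$ be the infimum of these $\beta$. By Section 3.2 and Lemma 5, $k\ge0$. Apply (19) with $\beta$ just above $k$. The polynomial found there has degree at most $k$. A smaller degree would put $\Psi$ in some $L_{\beta'}$ with $\beta'<k$. So $k$ is an integer, and (23) holds with $p$ the nonzero part of degree $k$. In particular,

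$$D\Psi=0\ \text{ and }\ \int_{|c|<R}|\Psi|^2=o(R^d)\quad\Longrightarrow\quad\Psi=0 .\tag{24}$$

*Proof of Theorem 1.* Taking $p=v$ in (23) gives $\Psi_v$ and (2). Now let $H\Psi=0$ with $\int_{|c|<R}|\Psi|^2=o(R^{d+2})$. By (5), $D\Psi$ satisfies the growth condition in (24), and $D(D\Psi)=0$. So $D\Psi=0$. By rotation the same holds for every $s$. Using both $s$ and $is$ shows that all four supercharges annihilate $\Psi$.

If $\Psi\ne0$, its growth forces its leading term to be a constant $v$. Then $\Psi=\Psi_v$ by (24). This proves (a) and (b).

By uniqueness, the map $v\mapsto\Psi_v$ is linear, commutes with rotations and raises $F$ by $n-r$. Finally, $\mathcal F_{\mathfrak t}=\bigwedge\mathfrak t_{\mathbb C}\otimes\bigwedge\mathfrak t_{\mathbb C}$. For simple $\mathfrak g$, Steinberg's theorem [17] says that the exterior powers of $\mathfrak t_{\mathbb C}$ are irreducible and pairwise inequivalent representations of $\mathcal W$. They are also real. The invariants are therefore spanned by Witten's states

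$$U^k|0\rangle,\qquad U=\sum_{a=1}^r\bar\lambda_1^a\bar\lambda_2^a,\qquad k=0,\dots,r,$$

which are singlets. This proves (c). $\square$

*Proof of Theorem 2(b).* Let $N(\beta)$ be the dimension of the kernel of $D$ in $L_\beta$. The correspondence between solutions and leading terms shows that $N(\beta)$ is also the dimension of the kernel of $D^{\mathfrak t}$ in $L_\beta$.

By (5), $D$ maps the kernel of $H$ in $L_\beta$ into the kernel of $D$ in $L_{\beta-1}$. This map is onto, because (20) at the weight $\beta^*$ implies by duality that $D\Psi=\Phi$ has a solution in $L_\beta$ for every $\Phi\in L_{\beta-1}$. The kernel of $H$ in $L_\beta$ thus has dimension $N(\beta)+N(\beta-1)$. The same count applies to $-\Delta=(D^{\mathfrak t})^2$ on valley wave functions. $\square$

## 4 Concluding remarks

For the zero-momentum Hamiltonian, the orbifold singularities neither remove a vacuum nor add one. The adiabatic approximation fails near them, but it gives the correct number of supersymmetric states and their correct leading behaviour.

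At a general flat connection on the torus, the unbroken group can have a centre and need not be connected. Parts (a) and (b) of Theorem 1 cover these local models too. If $\mathfrak g$ has a centre, Lemmas 3 and 5 follow directly from (3) for its semisimple part, and the other steps are unchanged. By uniqueness, $v\mapsto\Psi_v$ commutes with the orthogonal automorphisms of $\mathfrak g$ that preserve $\mathfrak t$. For a disconnected group one therefore keeps the $v$ that are invariant under the full normalizer of $\mathfrak t$.

Our theorems concern the zero-momentum Hamiltonian on the whole of field space, and the convergence in (2) is in the mean. We have not determined the best value of $\kappa$, nor the energy shift caused by the boundary condition at finite radius used in [2]. The non-zero momentum modes of the field theory are not included, and for these one still relies on perturbation theory, as in [2].

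## Appendix

We show that the operator in (13) has zero expectation value in $\chi$, as an operator on $\mathcal F_{\mathfrak t}$.

The connection term vanishes. The Gaussian is real and normalized, and for each root

$$\langle s_+,\partial s_+\rangle+\langle s_-,\partial s_-\rangle=0,$$

because the matrix $(s_+,s_-)$ lies in SU(2).

The term with $\partial_{\pi[\xi_t,w]}$ contains a single transverse gluino operator, so it has zero expectation value. The same is true for the $\mathfrak m^3$ component of $B(w)$. The $\mathfrak t^3$ component of $B(w)$ is antisymmetric in the two colour directions of each root plane, whereas the Gaussian covariance is symmetric in them. It too drops out.

It remains to treat the terms with $\omega$ and $\rho$. Put $\mathbf n_\alpha=m_\alpha/|m_\alpha|$ and

$$b=\tfrac12\nabla\log\omega=\sum_{\alpha>0}\frac{\alpha\otimes\mathbf n_\alpha}{|m_\alpha|}.$$

The orbit direction $E_\alpha\otimes\mathbf n_\alpha$ corresponds to $\xi=iE_\alpha/|m_\alpha|$. Summing over all roots,

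$$\sum_t\bar\lambda(\hat t)\rho(\xi_t)=\sum_\alpha\frac{i}{|m_\alpha|}\,\bar\lambda\big(E_{-\alpha}\otimes(\mathbf n_\alpha\cdot\sigma)s\big)\,\rho(E_\alpha).$$

Only one part of $\rho(E_\alpha)$ contributes. It replaces a gluino of colour $E_{-\alpha}$ by one of colour $[E_\alpha,E_{-\alpha}]=i\alpha$. In $\chi$, the occupied spin state of colour $E_{-\alpha}$ has projector $\frac12(1+\mathbf n_\alpha\cdot\sigma)$. Including the sign from reordering the two creation operators, the expectation value is

$$\sum_\alpha\frac1{|m_\alpha|}\,\bar\lambda\big(\alpha\otimes\tfrac12(1+\mathbf n_\alpha\cdot\sigma)s\big)=\bar\lambda(\hat b).$$

For the annihilation part, note that $\sum_t[\xi_t,t]=-2b$. Therefore

$$-\sum_t\lambda(\hat t)\rho(\xi_t)=\Big(\sum_t\bar\lambda(\hat t)\rho(\xi_t)\Big)^\dagger-2\lambda(\hat b),$$

which has expectation value $-\lambda(\hat b)$. Altogether $\sum_t\gamma(t)\rho(\xi_t)$ contributes $\gamma(b)$. This cancels $-\frac12\gamma(\nabla\log\omega)$, and so $P\,\Xi=0$.
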